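\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\proof}{\par\noindent{\em Proof.\ }}
\newcommand{\qed}{\hfill$\square$\par\smallskip}
\title{\bf\boldmath Evaluation of the Maruyoshi--Song integrals of type $C_n$\\ via the fundamental invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove, for every $n$, the conjectured Schur specializations of the elliptic hypergeometric integrals proposed as the superconformal indices of the Argyres--Douglas theories $(A_1,A_{2n})$ and $(A_1,D_{2n+1})$. The first is an elliptic Selberg integral equal to an Andrews--Gordon product. We also compute the Macdonald limits of both integrals.
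\end{abstract}

\section{Introduction}

Maruyoshi and Song \cite{MS1,MS2}, and Agarwal, Maruyoshi and Song \cite{AMS}, proposed integral formulas for the superconformal indices of Argyres--Douglas theories. For the symplectic gauge groups these formulas read as follows. Let $h$ be an odd integer, let $pq=tu^h$, and put $c=t^{1/2}u^{(h-1)/2}$. For a list $X$ of numbers consider
\begin{equation}\label{eq:MS}
\frac{P_n\,\kappa^n}{2^nn!}\int_{\mathbb T^n}
\prod_{\alpha\in R}\frac{\Gamma(uz^\alpha)}{\Gamma(z^\alpha)}
\prod_{i=1}^n\Big(\Gamma(t^{1/2}u^{-n}z_i^{\pm1})\prod_{\xi\in X}\Gamma(c\,\xi z_i^{\pm1})\Big)
\prod_{i=1}^n\frac{dz_i}{2\pi\sqrt{-1}\,z_i},
\end{equation}
where
\[
P_n=\prod_{i=1}^n\frac{\Gamma(u^{h+2i-1})}{\Gamma(u^{2i})},\qquad
\kappa=(p;p)_\infty(q;q)_\infty\Gamma(u).
\]
Here $\Gamma(z)=\Gamma(z;p,q)$ is the elliptic gamma function, $R=\{\pm e_i\pm e_j,\pm2e_i\}$ is the root system $C_n$, and a double sign stands for the product over both signs. The integral is defined for small $t$ and continued meromorphically. We write
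\[
I^A_n\quad\text{for } h=2n+3,\ X=(1);\qquad\quad
I^D_n(x)\quad\text{for } h=2n+1,\ X=(x,1,x^{-1}).
\]
These are the proposed indices of the theories $(A_1,A_{2n})$ and $(A_1,D_{2n+1})$.

The index of an $\mathcal N=2$ theory becomes independent of $p$ at the Schur point $t=q$ \cite{GRRY}. The gauge theories behind \eqref{eq:MS} have only $\mathcal N=1$ supersymmetry, and their integrands still depend on $p$ at $t=q$. The conjecture of \cite{MS1,MS2,AMS} is that the integrals nevertheless reduce to the vertex algebra characters found by C\'ordova and Shao \cite{CS}. The aim of this paper is to prove this conjecture.

\begin{thm}\label{thm:schur}
Let $t=q$, so that $p=u^h$, and let $0<|u|,|q|<1$. For every $n\ge1$,
\begin{align}
I^A_n&=\prod_{\substack{m\ge1\\ m\not\equiv0,\pm1\ (\mathrm{mod}\ 2n+3)}}\frac1{1-q^m},\label{eq:A}\\
I^D_n(x)&=\frac{(q^{2n+1},q^{2n+1}x,q^{2n+1}/x;q^{2n+1})_\infty}{(q,qx,q/x;q)_\infty}.\label{eq:D}
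\end{align}
\end{thm}

For example, when $p=u^5$ and $|q|<|u|^2$, the case $n=1$ of \eqref{eq:A} gives a Rogers--Ramanujan product:
\[
\frac{\kappa\,\Gamma(u^6)}{2\,\Gamma(u^2)}\int_{\mathbb T}
\frac{\Gamma(uz^{\pm2})\Gamma(q^{1/2}u^2z^{\pm1})\Gamma(q^{1/2}u^{-1}z^{\pm1})}{\Gamma(z^{\pm2})}
\frac{dz}{2\pi\sqrt{-1}\,z}=\frac1{(q^2,q^3;q^5)_\infty}.
\]
We also determine the Macdonald limit $p\to0$. For $0=\lambda_0\le\lambda_1\le\dots\le\lambda_n$ put
$w_\lambda=\prod_{i=1}^n t^{\lambda_i}q^{\lambda_i^2}/(q;q)_{\lambda_i-\lambda_{i-1}}$.

\begin{thm}\label{thm:mac}
Fix $q,t,x$ with $0<|q|,|t|,|tx^{\pm1}|<1$. Both integrals are holomorphic at $u=0$, with the values
\[
I_n^A\big|_{u=0}=\sum_\lambda w_\lambda,\qquad
I_n^D(x)\big|_{u=0}=\sum_\lambda w_\lambda\,
\frac{(t^2q^{2\lambda_1};q)_\infty}{(tq^{\lambda_1},tq^{\lambda_1}x,tq^{\lambda_1}/x;q)_\infty}.
\]
\end{thm}

The first sum is the refined Andrews--Gordon series expected as the Macdonald index \cite{So,FZ}. As far as we know, the Schur and Macdonald specializations of \eqref{eq:MS} have previously been checked only by series expansion in low rank, with no proof of \eqref{eq:A} even for $n=1$. See \cite{MS1,MS2,AMS} and, recently, \cite{ChS}. The two series of integrals with unitary gauge group in \cite{MS2,AMS} are not treated here.

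Our approach is the version of Aomoto's method \cite{Ao} by which Ito and Noumi \cite{IN1} evaluated the $BC_n$ elliptic Selberg integral. They obtain a first order $q$-difference equation from short recurrences among interpolation functions, the fundamental invariants. They then use periodicity to find the integral up to a constant, and pinch the contour to find the constant.

For $I^D_n(x)$ the fundamental invariants give an equation of order at most $h=2n+1$. We show that at $t=q$ it collapses to two terms:
\begin{equation}\label{eq:two}
F(q^hx)=-x^{-1}F(x),\qquad F(x)=\theta(x;q)I_n^D(x).
\end{equation}
This proves \eqref{eq:D} up to a factor $C_n(u,q)$. Pinching shows that the same factor occurs in \eqref{eq:A} for $I^A_{n-1}$, but here it does not close an induction. Instead, we use the determinant formula of \cite{IN3} to write $C_n^{\,n}$ as a product of two quasi-periodic functions, and the boundary values at $u=0$ and $q=0$ then force $C_n=1$.

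Section \ref{sec:2} collects the known results that we use. The difference equation is derived in Section \ref{sec:3} and solved in Section \ref{sec:4}. Section \ref{sec:5} contains the boundary values and the proof of Theorem \ref{thm:mac}. The constant is computed in Section \ref{sec:6}.

\section{$BC_n$ elliptic Selberg integrals}\label{sec:2}

We put $\N=\{0,1,2,\dots\}$, $\theta(z;p)=(z,p/z;p)_\infty$ and $\Gamma(z)=(pq/z;p,q)_\infty/(z;p,q)_\infty$, where $(z;p,q)_\infty=\prod_{\mu,\nu\in\N}(1-p^\mu q^\nu z)$. With $H=\{\pm1,\pm p^{1/2},\pm q^{1/2},\pm(pq)^{1/2}\}$ one has
\begin{equation}\label{eq:gam}
\begin{gathered}
\Gamma(qz)=\theta(z;p)\Gamma(z),\qquad \Gamma(pz)=\theta(z;q)\Gamma(z),\qquad \Gamma(z)\Gamma(pq/z)=1,\\
\frac1{\Gamma(z^{\pm1})}=\theta(z;q)\theta(z^{-1};p),\qquad \Gamma(z^2)=\prod_{\epsilon\in H}\Gamma(\epsilon z).
\end{gathered}
\end{equation}
For $a=(a_1,\dots,a_m)$ and a holomorphic function $f$ on $(\C^*)^n$ invariant under permutations and inversions of the variables, let
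\[
\Psi(z;a)=\prod_{i=1}^n\frac{\prod_{k}\Gamma(a_kz_i^{\pm1})}{\Gamma(z_i^{\pm2})}
\prod_{i<j}\frac{\Gamma(uz_i^{\pm1}z_j^{\pm1})}{\Gamma(z_i^{\pm1}z_j^{\pm1})},\qquad
\la f\ra_n(a)=\frac{\kappa^n}{2^nn!}\int_{\mathbb T^n}f\,\Psi\prod_i\frac{dz_i}{2\pi\sqrt{-1}\,z_i}.
\]
The space $\cH^p_{r,n}$ consists of those $f$ which are multiplied by $(pz_i^2)^{-r}$ under $z_i\to pz_i$. It has dimension $\binom{n+r}{r}$ and is spanned by products of $r$ functions
\[
Q_p(b)=\prod_{i=1}^n\theta(bz_i^{\pm1};p),\qquad\text{which satisfy } Q_p(pb)=b^{-2n}Q_p(b).
\]
For $f\in\cH^p_{r,n}$ and $g\in\cH^q_{e,n}$ we call $\la fg\ra_n(a)$ {\em balanced} if $u^{2n-2}a_1\cdots a_m\,q^rp^e=(pq)^{m/2-2}$. An inserted factor $1/Q_p(a_k/q)$ or $1/Q_q(a_k/p)$ is always understood as a shift of $a_k$, by \eqref{eq:gam}. We use four known results.

\medskip\noindent
{\bf (A) Continuation} (Rains \cite[Section 10, Theorem 10.7]{R}). The integral $\la f\ra_n(a)$ is meromorphic for $a\in(\C^*)^m$ and $0<|p|,|q|,|u|<1$. It is holomorphic where $u^ia_ka_l\notin p^{-\N}q^{-\N}$ for all $i\ge0$ and $k\le l$. A balanced integral becomes holomorphic after multiplication by
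\begin{equation}\label{eq:den}
\prod_{i=0}^{n-1}\prod_{k<l}(u^ia_ka_l;p,q)_\infty .
\end{equation}
The last statement is given in \cite{R} for $f=g=1$. The general case follows because inserting $Q_p(b)$ amounts to adding the parameters $qb$ and $pq/b$, and $b$ can be taken generic.

\medskip\noindent
{\bf (B) Pinching} \cite[Section 5]{IN1}. We have
\[
\lim_{a_2\to a_1^{-1}}\frac{\la f\ra_n(a)}{\Gamma(a_1a_2)}
=\Gamma(u)\prod_{k\ge3}\Gamma(a_ka_1^{\pm1})\;\la f(\,\cdot\,,a_1)\ra_{n-1}(ua_1,u/a_1,a_3,\dots,a_m).
\]
The residue computation in \cite{IN1} is written for $m=6$ and $f=1$, but uses neither assumption.

\medskip\noindent
{\bf (C) Fundamental invariants} \cite{IN2}. Fix nodes $x_0,\dots,x_r$. For $\mu\in\N^{r+1}$ with $|\mu|=n$, let $\xi_\mu\in(\C^*)^n$ be the concatenation of the strings $(x_k,ux_k,\dots,u^{\mu_k-1}x_k)$. For generic nodes and generic $u$, the space $\cH^p_{r,n}$ has a basis $\{E_\mu\}$ with $E_\mu(\xi_\nu)=\delta_{\mu\nu}$.

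\medskip\noindent
{\bf (D) Determinant} \cite{IN3}. If $u^{2n-4}a_1\cdots a_8=pq$, then
\[
\det_{1\le i,j\le n}\la Q_p(b_i)Q_q(b_j)\ra_{n-1}(a)
=\prod_{i<j}b_j^2\,\theta(b_ib_j^{\pm1};p)\theta(b_ib_j^{\pm1};q)
\prod_{i=1}^{n-1}\Big(\Gamma(u^i)^2\prod_{k<l}\Gamma(u^{i-1}a_ka_l)\Big)^{n-i}.
\]
This is the eight-parameter case of the main theorem of \cite{IN3}. We have passed from the basis $E_\mu$ to the basis $Q(b_i)$ by Warnaar's determinant \cite[Lemma 5.3]{W}.

\medskip
To bring \eqref{eq:MS} into this form, choose square roots with $(pq)^{1/2}=t^{1/2}u^{h/2}$ and set
\begin{equation}\label{eq:par}
a_1=t^{1/2}u^{-n},\qquad \{a_2,\dots,a_8\}=\{\epsilon u^{1/2}\mid \epsilon\in H,\ \epsilon\ne(pq)^{1/2}\}.
\end{equation}
By \eqref{eq:gam}, $\Gamma(uz^{\pm2})\Gamma(cz^{\pm1})=\prod_{k=2}^8\Gamma(a_kz^{\pm1})$. Hence
\[
I^A_n=P_n\la1\ra_n(a_1,\dots,a_8),\qquad I^D_n(x)=P_n\la1\ra_n(a_1,\dots,a_8,cx,c/x),
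\]
and both integrals are balanced.

Apply (B) to the pair $a_1,cx$ in $I^D_n$, whose product is $tx$. In the limit the parameters $u/a_1$ and $c/x$ have product $pq$ and cancel. The prefactor in (B) is
\[
\Gamma(u)\Gamma(pq/u)\Gamma(t^2)\,\Gamma(ua_1^{\pm2})\Gamma(ca_1^{\pm1})=\Gamma(t)\Gamma(u^{2n})/\Gamma(u^{4n}).
\]
Therefore, with the same $p,q,t,u,h$ on both sides,
\begin{equation}\label{eq:DA}
\lim_{x\to1/t}I^D_n(x)/\Gamma(tx)=\Gamma(t)\,I^A_{n-1}.
\end{equation}

\section{$q$-Difference equations}\label{sec:3}

In this section $h=2n+1$, and $\la\ \ra$ has ten parameters $a_1,\dots,a_8,y,y'$ which are generic subject to
\begin{equation}\label{eq:bal}
u^{2n-3}a_1\cdots a_8=(pq)^2,\qquad uyy'=pq.
\end{equation}
For $j,k\in\Z$, let $\varphi_j$ and $\psi_k$ be the factors acquired by $\Psi$ when $y$ is replaced by $q^jy$ and $p^ky$ respectively, with $yy'$ fixed. Then
\begin{equation}\label{eq:phipsi}
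\frac{\varphi_{j+1}}{\varphi_j}=\frac{Q_p(q^jy)}{Q_p(uq^jy)},\qquad
\frac{\psi_{k+1}}{\psi_k}=\frac{Q_q(p^ky)}{Q_q(up^ky)},\qquad
\la\varphi_j\psi_k\ra=u^{-2njk}\la1\ra\big|_{y\to q^jp^ky}.
\end{equation}
We also put $f_b=Q_p(b)/Q_p(a_2/q)$ and $g_b=Q_q(b)/Q_q(a_2/p)$.

\begin{prop}\label{prop:rank}
There is a space $\cN$ of $p$-elliptic functions of $z$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $\la\varphi\psi\ra=0$ if $\varphi\in\cN$ and $\psi$ is any $\psi_k$ or $g_b$.
\item[\rm(ii)] The $\varphi_j$ and $f_b$ together span a space of dimension at most $h$ modulo $\cN$.
\item[\rm(iii)] $\cN$ is defined for all generic nonzero $a_k,y,u,q$ satisfying \eqref{eq:bal}. It does not change when they are multiplied by powers of $p$ compatibly with \eqref{eq:bal}.
\end{enumerate}
The same holds with $(p,\varphi_j,f_b)$ and $(q,\psi_k,g_b)$ interchanged.
\end{prop}

\proof
Let $e\in\{0,1\}$ and $u^{2n-2}d_1\cdots d_{10}=p^{3-e}$. Put
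\[
F_i^+=z_i^{-1-e}\frac{\prod_{l}\theta(d_lz_i;p)}{\theta(z_i^2;p)}\prod_{j\ne i}\frac{\theta(uz_iz_j^{\pm1};p)}{\theta(z_iz_j^{\pm1};p)},
\qquad F_i^-=F_i^+\big|_{z_i\to z_i^{-1}},
\]
and, for $f\in\cH^p_{3,n-1}$,
\[
\nabla f=\sum_{i=1}^n(F_i^++F_i^-)\,f(z_1,\dots,\widehat{z_i},\dots,z_n).
\]
The simple poles cancel by symmetry, and the condition on the $d_l$ gives $\nabla f\in\cH^p_{3,n}$.

For $g\in\cH^q_{e,n}$, the shift $z_i\to qz_i$ turns $\Psi(z;d)gF_i^-$ into $-\Psi(z;d)gF_i^+$. If all $|d_l|<1$, which is possible for small $p$, the first function is holomorphic for $|q|\le|z_i|\le1$ with the other variables on $\mathbb T$. Cauchy's theorem and analytic continuation give
\begin{equation}\label{eq:stokes}
\la g\,\nabla f\ra_n(d)=0 .
\end{equation}
Multiplying the $d_l$ and $u$ by powers of $p$, with the corresponding change of $e$, changes $\nabla$ only by a scalar.

Write $y_j=q^jy$. Let $\nabla_j$ be the operator for $e=0$ and
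\[
d=(a_1/q,\ a_2/q,\ a_3,\dots,a_8,\ y_j,\ p/(uy_j)).
\]
Put $S=Q_p(a_1/q)Q_p(a_2/q)$. Then $\Psi(z;d)=\Psi\,\varphi_j/(SQ_p(uy_j))$, and we define
\[
\cN=\sum_{j\in\Z}\frac{\varphi_j}{S\,Q_p(uy_j)}\operatorname{Im}\nabla_j .
\]
Property (iii) is now clear. Inserting $\psi_k$ or $g_b$ multiplies some $d_l$ by powers of $p$ and introduces a factor $g$ as above. So (i) follows from \eqref{eq:stokes}.

For (ii), use the fundamental invariants with $r=3$ and the nodes $x_0=y_j$ and $x_1,x_2,x_3$ any three of $a_3,\dots,a_8$. Every $F_i^-$ vanishes at $\xi_\mu$. The function $F_i^+$ vanishes there unless $z_i$ is the last entry of a string. Hence
\begin{equation}\label{eq:rec}
\nabla_jE_\nu=\sum_{k=0}^3c_{\nu,k}\,E_{\nu+e_k}\qquad(|\nu|=n-1),
\end{equation}
where $c_{\nu,k}$ is the value of $F_i^+$ at $\xi_{\nu+e_k}$, with $z_i=u^{\nu_k}x_k$. This value is a product of theta functions which are generically nonzero, with one exception. The coefficient $c_{\nu,0}$ contains $\theta(d_{10}z_i;p)=\theta(pu^{\nu_0-1};p)$, so it vanishes when $\nu_0=1$.

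Let $\mathcal W$ be the span of the $E_\mu$ with $\mu_0\le1$. It contains $Q_p(uy_j)\cH^p_{2,n}$. By dimension, the $E_\mu$ with $\mu_0=0$ span $Q_p(y_j)\cH^p_{2,n}$. The relations \eqref{eq:rec} with $\nu_0=0$ eliminate the $E_\mu$ with $\mu_0=1$, so
\begin{equation}\label{eq:red}
Q_p(uy_j)\cH^p_{2,n}\subset Q_p(y_j)\cH^p_{2,n}+\operatorname{Im}\nabla_j .
\end{equation}
The relations with $\nu_0\le1$ stay inside $\mathcal W$, because of the vanishing coefficient. By induction on $\mu_1$ they eliminate every $E_\mu\in\mathcal W$ with $\mu_1>0$. There remain $(n+1)+n=h$ elements.

Thus each space $\mathcal A_j=\varphi_j\cH^p_{2,n}/S$ has dimension at most $h$ modulo $\cN$, and $\mathcal A_j\subset\mathcal A_{j+1}+\cN$. Since $\varphi_j\in\mathcal A_j$ and $f_b\in\mathcal A_0$, this proves (ii).
\qed

The reduction also removes most of the poles allowed by (A).

\begin{lem}\label{lem:i}
On the variety \eqref{eq:bal}, $\la1\ra$ has no pole along $u^ia_ky\,p^\mu q^\nu=1$ for $i\ge1$ and $\mu,\nu\in\N$. The same holds with $y'$ in place of $y$.
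\end{lem}

\proof
This hypersurface is irreducible. We may therefore work at a generic point of it at which $|p|<|u|$ and all $|a_l|<|q|$. There $|y|>1$. Choose $J\ge1$ with $|q|\le|y_J|<1$. The integrals $\la\varphi\ra$ with $\varphi\in\mathcal A_J$ converge on the torus, so they are holomorphic at this point.

By \eqref{eq:red} for $j=0,\dots,J-1$, the integral $\la1\ra$ is a linear combination of them. Choose $x_1,x_2,x_3$ different from $a_k$, so that the four nodes remain generic. The reduction divides only by the $c_{\nu,0}$ with $\nu_0=0$. The only factor of these involving both $y$ and $a_k$ is $\theta(d_ky_j;p)$, which is nonzero because $i\ne0$. Hence the coefficients are holomorphic too.
\qed

\section{Analytic continuation at the Schur point}\label{sec:4}

We now specialize to \eqref{eq:par} with $h=2n+1$, $t=q$, $y=cx$ and $y'=c/x$. This {\em Schur locus} has coordinates $x$, $v=u^{1/2}$ and $s=q^{1/2}$, with $p^{1/2}=v^h$. We take $v,s$ generic and write $[\varphi](x)=P_n\la\varphi\ra$, so that $[1]=I^D_n$.

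Here $a_k=v\epsilon_k$, where $\epsilon_1=(q/p)^{1/2}$ and $\epsilon_2,\dots,\epsilon_8$ are as in \eqref{eq:par}. Since $h$ is odd,
\begin{equation}\label{eq:class}
u^i\epsilon_k\epsilon_l^{\pm1}\in p^\Z q^\Z\quad\Longleftrightarrow\quad k=l\ \text{ and }\ h\mid i .
\end{equation}

\begin{lem}\label{lem:poles}
The poles of $[1]$ are at most simple and lie at $x=q^m$, $m\ne0$. On the set $x\in p^\Z q^\Z$ the same is true of $[f_b]$. The function $[g_b]$ is regular at $x=1$ and has at most simple poles at the other points $x=q^m$.
\end{lem}

\proof
By (A), \eqref{eq:class} and the symmetry $x\to1/x$, it suffices to consider points where
\[
u^ia_ky\,p^\mu q^\nu=1\qquad(0\le i<n;\ \mu,\nu\in\N).
\]
At such a point no other factor of \eqref{eq:den} vanishes. This follows from \eqref{eq:class} and the fact that $u^{i'}a_ly'$ then contains a positive power of $q$. So the pole is at most simple, and it is absent if the product of \eqref{eq:den} and the integral vanishes at the point. For $i\ge1$ this product vanishes by Lemma \ref{lem:i}.

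Let $i=0$. Then $a_ky'=p^{1+\mu}q^{1+\nu}\epsilon_k^2$. Unless $k=1$ and $\mu=0$, this equals $p^{1+\mu'}q^{1+\nu'}$ with $\mu',\nu'\in\N$. Let $Z$ be the hypersurface defined by this last equation in the space of ten independent parameters. On $Z$ the function $\Gamma(a_kz^{\pm1})\Gamma(y'z^{\pm1})$ is holomorphic on $\C^*$. So on $Z$ our integral is an integral with only the other eight parameters.

By the first part of (A), that integral is holomorphic at a generic balanced point of $Z\cap\{a_ky\,p^\mu q^\nu=1\}$. Indeed, at such a point only the product of the eight parameters is constrained. Hence the product with \eqref{eq:den} vanishes on the whole balanced part of this intersection, and in particular at our point.

There remain the points $a_1y=qx=q^{-\nu}$ and their inverses. For $[f_b]$ and $[g_b]$ on $x\in p^\Z q^\Z$, only $i=0$ and $k=1$ can occur, by \eqref{eq:class}. The same argument applies.
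\qed

Put
\[
\chi(x)=\frac{(q^h;q^h)_\infty\,\theta(x;q^h)}{(q;q)_\infty\,\theta(x;q)},
\]
which is the right-hand side of \eqref{eq:D}.

\begin{thm}\label{thm:C}
There is a function $C_n=C_n(u,q)$ such that
\begin{equation}\label{eq:C}
I^D_n(x)=C_n\,\chi(x),\qquad
I^A_{n-1}=C_n\,\frac{(q,q^{h-1},q^h;q^h)_\infty}{(q;q)_\infty}.
\end{equation}
\end{thm}

\proof
By Lemma \ref{lem:poles}, $F(x)=\theta(x;q)I^D_n(x)$ is holomorphic on $\C^*$ and $F(1)=0$. We may assume $F\ne0$. Put $x=w^h$ and $G_j(w)=w^jF(q^jw^h)$. By \eqref{eq:phipsi} and $p=u^{2n+1}$,
\begin{equation}\label{eq:G}
[\varphi_j\psi_k]=(-1)^jq^{\binom j2}w^{2nj}\,\frac{G_j(u^kw)}{\theta(p^kx;q)} .
\end{equation}
Proposition \ref{prop:rank} gives $\det(\la\varphi_j\psi_k\ra)_{j,k=0}^h=0$ for generic parameters, hence also on the Schur locus. By Casorati's criterion, $G_0,\dots,G_h$ are linearly dependent over the field of meromorphic functions on the elliptic curve $E=\C^*/u^\Z$.

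Let $\rho^h=q$. The semilinear map $\sigma:G(w)\mapsto wG(\rho w)$ sends $G_j$ to $\rho^jG_{j+1}$. Hence the span $V$ of all $G_j$, $j\in\Z$, over this field has a basis $G_0,\dots,G_{r-1}$ with $1\le r\le h$.

By Cramer's rule, the coordinates of any $G_j$ in this basis are holomorphic functions divided by $\det(G_i(u^kw))_{i,k=0}^{r-1}$. Their poles on $E$ are therefore bounded by a divisor independent of $j$. So the $\mathcal O_E$-submodule of $V$ generated by all the $G_j$ is a vector bundle $\mathcal E$ of rank $r$.

The map $\sigma$ identifies $\mathcal E$ with its translate by $\rho$. A line bundle of nonzero degree on $E$ is not isomorphic to its translate by a point of infinite order. Thus $\det\mathcal E$ has degree $0$, and its section $G_0\wedge\dots\wedge G_{r-1}$ has no zeros. The coordinates of $G_r$ are then holomorphic on $E$, hence constant.

The substitution $w\to e^{2\pi\sqrt{-1}/h}w$ multiplies $G_j$ by $e^{2\pi\sqrt{-1}j/h}$. This forces $r=h$ and $G_h=\gamma G_0$ for a constant $\gamma\ne0$. That is, $xF(q^hx)=\gamma F(x)$, so $F$ is a multiple of $\theta(-x/\gamma;q^h)$. Since $F(1)=0$, it is a multiple of $x^m\theta(x;q^h)$ for some $m\in\Z$. The symmetry $I^D_n(1/x)=I^D_n(x)$ gives $m=0$. This proves \eqref{eq:two} and the first formula. The second follows from \eqref{eq:DA} and $\Gamma(q)=(p;p)_\infty/(q;q)_\infty$.
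\qed

\section{Boundary values}\label{sec:5}

We first prove Theorem \ref{thm:mac}, treating the two integrals together. Fix $q,t,x$ and let $u\to0$, with $p=tu^h/q$.

The only factors of \eqref{eq:den} that can vanish for small $u$ are $(u^ia_1a_k;p,q)_\infty$ with $2\le k\le8$. Their product divides $\prod_{j=1}^n(tu^{1-2j};p,q)_\infty$, which is the numerator of $\prod_j\Gamma(u^{h+2j-1})$ in $P_n$. So \eqref{eq:MS} is holomorphic in a punctured disc about $u=0$. By the maximum principle it suffices to prove uniform convergence on a sequence of circles $|u|=e^{-L}$ with $L\to\infty$.

Write $|q|=e^{-\tau}$ and take $L\in L_0+\tau\N$ with $L_0$ generic. Then the numbers $\log|t^{j/2}u^k|$ with $0\le j\le2$ and $0<|k|\le2n$ stay at a fixed positive distance from $\tau\Z$.

\medskip\noindent{\em Residues.}
For small $u$ we have $|pa_1|<1$, and $a_1$ is the only parameter outside the unit disc. We use the residue calculus of van Diejen and Spiridonov \cite{vDS}. Let $|a_1|$ grow from a value less than $1$. One variable picks up residues at $z_1\in a_1q^\N$. In the remaining variables these poles are cancelled by $\theta(z_j/z_1;q)$ and replaced by poles at $uz_1q^\N$, and so on. Hence
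\begin{equation}\label{eq:res}
P_n\la1\ra_n=\sum_{m=0}^n\sum_{\lambda}\frac{P_n\,\kappa^n}{2^{n-m}(n-m)!}\int_{\mathbb T^{n-m}}
\Res_{z_m}\cdots\Res_{z_1}\Psi\prod_{i>m}\frac{dz_i}{2\pi\sqrt{-1}\,z_i}.
\end{equation}
The residues are taken with respect to $dz_i/z_i$ at
\[
z_i=t^{1/2}u^{-\rho_i}q^{\lambda_i},\qquad \rho_i=n+1-i,
\]
and the sum is over $0\le\lambda_1\le\dots\le\lambda_m$ with $|z_m|>1$. There are $O(L^n)$ terms.

\medskip\noindent{\em Estimate.}
Put $\ell_i=\log|z_i|$, and write $a_+=\max(a,0)$. In the form \eqref{eq:MS} of the integrand, each numerator factor $\Gamma(\zeta)$ has $p\zeta\to0$ and $pq/\zeta=O(1)$. So it equals $O(1)/(\zeta;q)_\infty$. Likewise
\[
1/\Gamma(z^{\pm\alpha})=O(1)\,(z^\alpha;q)_\infty\quad(\alpha>0),\qquad
P_n=O(1)\prod_j(tu^{1-2j};q)_\infty .
\]
For $\log|\zeta|=O(L)$ we have $\log|(\zeta;q)_\infty|\le(\log|\zeta|)_+^2/2\tau+O(L)$. Equality holds for the factors in the denominator, by the choice of $L$. It also holds for those whose vanishing factor was removed in taking a residue. Thus each term of \eqref{eq:res} is at most $\exp(\Omega/2\tau+O(L))$, where
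\begin{align*}
\Omega&=\sum_{j=1}^n(2j-1)^2L^2+\sum_{\alpha>0}\big(\alpha(\ell)^2-(\alpha(\ell)-L)_+^2\big)-\sum_{i=1}^n\big((nL+\ell_i)^2+(nL-\ell_i)^2\big)\\
&=-2\sum_{i=1}^n(\rho_iL-\ell_i)^2+\sum_{\alpha>0}(L-\alpha(\ell))_+^2 .
\end{align*}
The second line uses $\sum_{\alpha>0}\alpha=2\sum_i\rho_ie_i$.

We have $\ell_i\ge\ell_{i+1}+L$ for $i<m$, so only roots in $e_m,\dots,e_n$ contribute to the last sum. Put $k=n-m$. The $k^2$ positive roots in $e_{m+1},\dots,e_n$ contribute $k^2L^2$, which is $(\rho_{m+1}L-\ell_{m+1})^2$ if $k>0$. The other $2k+1$ roots, present if $m>0$, contribute at most
\[
(2k+1)(L-\ell_m)_+^2\le(\rho_mL-\ell_m)^2 .
\]
Hence $\Omega\le-\sum_i(\rho_iL-\ell_i)^2$. It follows that the terms with $m<n$, and those with $m=n$ and $\lambda_n>L^{2/3}$, contribute $o(1)$ in total.

\medskip\noindent{\em Main terms.}
By \eqref{eq:gam} we can write $P_n\Psi=\Theta\,T$, where
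\begin{align*}
\Theta&=\prod_{j=1}^n\frac{\theta(tu^{1-2j};q)}{\theta(a_1z_j^{\pm1};q)}\prod_{\alpha>0}\frac{\theta(z^\alpha;q)}{\theta(uz^\alpha;q)},\\
T&=\prod_{j=1}^n\frac{\Gamma(qu^{2j-1}/t)\,\Gamma(pa_1z_j^{\pm1})\prod_{\xi\in X}\Gamma(c\,\xi z_j^{\pm1})}{\Gamma(u^{2j})}
\prod_{\alpha>0}\theta(z^{-\alpha};p)\Gamma(puz^\alpha)\Gamma(uz^{-\alpha}).
\end{align*}
At $\lambda=0$ the products in $\Theta$ telescope, and its iterated residue is $(q;q)_\infty^{-2n}$. The shift $z_i\to qz_i$ multiplies $\Theta$ by $qu^{2\rho_i}z_i^2$. So its residue at $\lambda$ is $(q;q)_\infty^{-2n}\prod_it^{\lambda_i}q^{\lambda_i^2}$.

In $T$, each argument is $u^k$ times a quantity independent of $u$, with $0\le k\le h$. The factors with $0<k<h$ tend to $1$, uniformly for $\lambda_n\le L^{2/3}$. The factors $\Gamma(pa_1/z_1)$ and $\Gamma(puz_{i-1}/z_i)$ have $k=h$ and give $\prod_i(q^{1+\lambda_i-\lambda_{i-1}};q)_\infty$. For $I^A_n$ there are no others.

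For $I^D_n$ there are also $\Gamma(uz_1^{-2})$ and $\Gamma(c\,\xi z_1)$. These give $(t^2q^{2\lambda_1};q)_\infty$ and $1/(t\xi q^{\lambda_1};q)_\infty$. All relative errors are uniformly $o(1)$, and $\kappa\to(q;q)_\infty$. This proves Theorem \ref{thm:mac}.\qed

\begin{lem}\label{lem:bdry}
For fixed $q$, the function $C_n$ is holomorphic at $u=0$ with value $1$. For fixed $u$, it is holomorphic at $s=0$ with value $1$.
\end{lem}

\proof
We use the second formula of \eqref{eq:C}. The case $n=1$ is trivial, since $I_0^A=1$. The first claim follows from Theorem \ref{thm:mac} at $t=q$ and the Andrews--Gordon identity \cite{An}
\[
\sum_{0\le\lambda_1\le\dots\le\lambda_{n-1}}\ \prod_{i=1}^{n-1}\frac{q^{\lambda_i^2+\lambda_i}}{(q;q)_{\lambda_i-\lambda_{i-1}}}
=\frac{(q,q^{h-1},q^h;q^h)_\infty}{(q;q)_\infty}.
\]
For the second claim, put $m=n-1$. The integrand of $I^A_m$ is holomorphic at $s=0$, where $\Gamma(u^j)$ becomes $1/(u^j;p)_\infty$. Macdonald's constant term identity for the root system $C_m$ \cite{Gu} states that
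\[
\frac{(p;p)_\infty^m}{2^mm!\,(u;p)_\infty^m}\int_{\mathbb T^m}\prod_{\alpha}\frac{(z^\alpha;p)_\infty}{(uz^\alpha;p)_\infty}\prod_i\frac{dz_i}{2\pi\sqrt{-1}\,z_i}
=\prod_{i=1}^m\frac{(pu^{2i-1};p)_\infty}{(u^{2i};p)_\infty}.
\]
Since $p=u^h$, the right-hand side is $1/P_m$ at $s=0$.
\qed

\section{Computation of the constant $C_n$}\label{sec:6}

We return to the Schur locus, with $h=2n+1$. Let $\cT_p$ be the group of nonzero meromorphic functions of $(v,s)$, for $0<|v|<1$ and $s\in\C^*$, with two properties:
\begin{itemize}
\item the substitution $s\to ps$ multiplies the function by a constant times a monomial in $v,s$;
\item for generic $s$, the function is meromorphic at $v=0$.
\end{itemize}
Define $\cT_q$ in the same way with $(v,s,p)$ replaced by $(s,v,q)$. We write $Y\sim Y'$ if $Y/Y'\in\cT_p\cT_q$.

Nonzero theta functions of monomials, with nome $p$ or $q$, are $\sim1$. So are $(p;p)_\infty$ and $(q;q)_\infty$. Hence $\gamma_j=\Gamma(u^j)$ satisfies
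\[
\gamma_{j+h}\sim\gamma_j\sim\gamma_{h-j}^{-1}\qquad(0<j<h).
\]
Fix generic constants $b_1,\dots,b_n$ and put
\[
K_{il}=\Res_{x=1/q}\,[f_{b_i}g_{b_l}]\,\frac{dx}x\qquad(1\le i,l\le n).
\]
We compute $\det K$ in two ways.

\begin{lem}\label{lem:K1}
$\det K\sim1$.
\end{lem}

\proof
Apply (B) as in the proof of \eqref{eq:DA}. Up to row and column factors that are $\sim1$,
\[
K_{il}=P_{n-1}\la Q_p(b_i)Q_q(b_l)\ra_{n-1}(ua_1,\ a_2/(pq),\ a_3,\dots,a_8),
\]
and (D) applies to this matrix.

The $\epsilon_k$ represent the eight classes of $H$ modulo $p^\Z q^\Z$. Each nontrivial class occurs three times among the $\epsilon_k\epsilon_l$ with $2\le k<l$, and once among the $\epsilon_1\epsilon_l$. The duplication formula in \eqref{eq:gam} therefore gives
\[
\det K\sim P_{n-1}^{\,n}\prod_{i=1}^{n-1}\Big(\frac{\gamma_{2i}^3\,\gamma_{2i+2}}{\gamma_i\gamma_{i+1}}\Big)^{n-i}
=P_{n-1}^{\,n}\Big(\frac{\gamma_1}{\gamma_2}\Big)^n\prod_{i=1}^n\frac{\gamma_{2i}^{\,h-4i+2n}}{\gamma_i^{\,h-2i}} .
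\]
The class of $\gamma_j^{h-2j}$ is invariant under $j\to h-j$. Hence $\prod_{i=1}^n\gamma_{2i}^{h-4i}\sim\prod_{i=1}^n\gamma_i^{h-2i}$. Finally,
\[
P_{n-1}\sim\prod_{i=1}^{n-1}\frac{\gamma_{2i-1}}{\gamma_{2i}}\sim\frac{\gamma_2}{\gamma_1}\prod_{i=1}^n\gamma_{2i}^{-2},
\]
and everything cancels.
\qed

\begin{lem}\label{lem:K2}
$\det K\sim C_n^{\,n}$.
\end{lem}

\proof
By Lemma \ref{lem:bdry}, $C_n\ne0$. The proof of Theorem \ref{thm:C} showed that $r=h$. So by \eqref{eq:G}, $\det[\varphi_j\psi_k]$ is not identically zero when $j$ and $k$ run over $h$ consecutive integers. By Proposition \ref{prop:rank}, for generic parameters \eqref{eq:bal} there are then unique expansions
\begin{equation}\label{eq:exp}
f_{b_i}\equiv\sum_{j=1-n}^{n+1}A_{ij}\varphi_j,\qquad g_{b_l}\equiv\sum_{k=0}^{h-1}B_{lk}\psi_k,
\end{equation}
modulo $\cN$ and its counterpart with nome $q$ respectively. We need three properties of the coefficients.

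First, Cramer's rule expresses them as quotients of integrals with the above determinant as denominator. So they can be restricted to the Schur locus.

Second, they are obtained by finite linear algebra from \eqref{eq:rec}. So $A_{ij}$ is a rational function of the parameters and of theta functions of monomials with nome $p$, and $B_{lk}$ is the same with nome $q$. Restricting, or taking a residue, introduces at worst derivatives of theta functions. The results are therefore meromorphic at $v=0$ and at $s=0$ respectively.

Third, by uniqueness and Proposition \ref{prop:rank}(iii), a $p$-shift of the parameters multiplies $A_{ij}$ by the multiplier of $f_{b_i}/\varphi_j$. Likewise a $q$-shift multiplies $B_{lk}$ by the multiplier of $g_{b_l}/\psi_k$.

We claim that $A_{ij}$ is regular at $x=1/q$. Indeed $\theta(p^kx;q)[f_{b_i}\psi_k]$ is regular there for every $k\in\Z$, by Lemma \ref{lem:poles}. The $h$ functions $G_j(w)$, $1-n\le j\le n+1$, are nonzero multiples of $w^j\theta(q^jw^h;q^h)$. They are linearly independent theta functions with a common multiplier under $w\to qw$. The points $u^kw$ are distinct modulo $q^\Z$. Hence the matrix $(G_j(u^kw))_{j,k}$ has rank $h$ for every $w$, and the claim follows from \eqref{eq:G} and \eqref{eq:exp}.

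Let $R_{ml}=\Res_{x=q^m}[g_{b_l}]\,dx/x$. The symmetry $x\to1/x$ gives $R_{-m,l}=-R_{ml}$, and $R_{0l}=0$. Since $[\varphi_jg_{b_l}](x)=[g_{b_l}](q^jx)$, and the poles involved are simple, \eqref{eq:exp} yields
\[
K_{il}=\sum_{m=1}^nA'_{im}R_{ml},\qquad A'_{im}=(A_{i,1+m}-A_{i,1-m})\big|_{x=1/q}.
\]
In particular $\det A'$ and $\det R$ are nonzero, by Lemma \ref{lem:K1}.

Consider $s\to ps$ with $x=1/q$. It sends $q^jy$ to $p^{2j-1}q^jy$, so it multiplies $\varphi_j$ by $u^{2nj(j-2)}$. This factor is the same for $j=1+m$ and $j=1-m$. The multiplier of $f_{b_i}$ is a monomial. Hence $\det A'\in\cT_p$.

By \eqref{eq:exp} and \eqref{eq:C},
\[
[g_{b_l}](x)=C_n\sum_kB_{lk}\,\chi(p^kx).
\]
Consider $v\to qv$ with $x$ fixed, so that $u\to q^2u$ and $p\to q^{2h}p$. The quasi-periodicity of $\theta$ shows that $\psi_k$ and $\chi(p^kx)$ are both multiplied by
\[
x^{4nk}(uq)^{4nhk^2}.
\]
So $B_{lk}\chi(p^kx)$ has the same multiplier as $g_{b_l}$, which is a monomial independent of $k$ and $x$. Hence $\det(R/C_n)\in\cT_q$, and the lemma follows.
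\qed

\noindent{\em Proof of Theorem \ref{thm:schur}.}
By Lemmas \ref{lem:K1} and \ref{lem:K2}, $C_n^{\,n}=AB$ with $A\in\cT_p$ and $B\in\cT_q$. Fix a generic $s$. By Lemma \ref{lem:bdry}, $B=C_n^{\,n}/A$ is meromorphic at $v=0$. So $B$ has no zeros or poles in a punctured neighbourhood of $v=0$. By quasi-periodicity under $v\to qv$ it has none in $\C^*$. It is therefore a power of $v$ times a function of $s$.

In the same way, $A$ is a power of $s$ times a function of $v$. Thus $C_n^{\,n}$ is a function of $v$ times a function of $s$. Letting $v\to0$ and using Lemma \ref{lem:bdry}, we get $C_n^{\,n}=1$, and then $C_n=1$ by continuity. Formulas \eqref{eq:C} now give \eqref{eq:D} and, with $n+1$ in place of $n$, \eqref{eq:A}.\qed

\end{document}
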